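\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\newcommand{\exval}[1]{\langle{#1}\rangle}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Classical fields from quantum environments:\\
error bounds and a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how accurately a quantum environment can be replaced by a
classical random field. For an oscillator coupled to bosons or to spins, we
obtain error bounds that allow any environmental spectrum and are uniform in
the temperature. We then consider an arbitrary environment with bounded
coupling operators, in an arbitrary state. We construct one field that
reproduces the dynamics of every system coupled to it, with an error
controlled by the unequal-time commutators of those operators. A converse
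bound shows that a macroscopic environment with bounded fluctuations acts as
a classical field if and only if these commutators vanish in mean square.
For $N$ interacting spins on a lattice with mean-field coupling, the error is
of order $1/N$ in every state, and this rate is optimal. Global symmetries
and short times, previously proposed as conditions for a classical
description, are not needed.
\end{abstract}
\maketitle

\section{Introduction}
The environment $\Xi$ of an open quantum system A is often modeled as a
random field in the Hamiltonian of A. The model leaves something out, because
A can act back on $\Xi$ but cannot act on a prescribed field. One expects the
replacement to be good when this back action is weak \cite{Witzel}. To rely
on it, one needs to know which field to use, how large the error is, and when
no field will do.

Several partial answers are available. A qubit undergoing pure dephasing
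admits an exact classical model \cite{Crow}. Classical models of spin baths
have been compared numerically with the quantum dynamics
\cite{Witzel,Stanek}. Comparing perturbation series gives conditions on the
bath correlation functions \cite{Gu}, in which the quantum part of the noise
appears through commutators \cite{Wang}. Sza\'nkowski and Cywi\'nski
\cite{SC} introduced fields that are valid for all systems at once, and gave
a sufficient criterion: the interference terms in a hierarchy of
quasi-probabilities must be negligible. Error bounds are known for changes
of the correlation function of a Gaussian harmonic bath \cite{Mascherpa},
and quasi-classical limits have been proved for bosonic fields \cite{CFO}.

For macroscopic environments, Fantechi and Merkli \cite{FM1} derived a
time-dependent Hamiltonian, or a mixture of such evolutions, in the limit of
$N\to\infty$ non-interacting constituents with couplings $1/N$. Their main
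theorems assume that the state factorizes asymptotically or is of de Finetti
type, and they give no rate. With couplings $1/\sqrt N$ and identical
independent constituents, the limit is instead a quantum bosonic bath
\cite{Carollo,FM2}.

Our starting point is the work of Rossi \emph{et al.} \cite{Rossi}, who
studied an oscillator coupled to bosons or to spins. They obtained a
classical field under three conditions: a narrow environmental spectrum,
short times, and thermal equilibrium. For spins they also used a random phase
approximation. They further conjectured that any macroscopic environment
admits such a description at short times, provided a global symmetry yields
collective operators with a well-defined large-$N$ limit.

In this work we replace these conditions by error bounds and settle the role
of symmetry. In Secs.~\ref{s.bos} and \ref{s.mag} we treat the two models of
Ref.~\cite{Rossi}, and find that in both the obstacle to a classical
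description is a commutator. In Sec.~\ref{s.gen} we take an arbitrary
environment with bounded couplings and prove our main result,
\begin{equation}
\delta\le 2\chi+3\eta .
\label{e.main}
\end{equation}
Here $\delta$ is the smallest error with which a single field reproduces the
dynamics of all systems. The quantity $\chi$ is the time integral of the
root-mean-square commutator of the environmental coupling operators. The
quantity $\eta$ measures their double and triple commutators, and vanishes in
the macroscopic limit. We also prove lower bounds on $\delta$. These turn
Eq.~\eqref{e.main} into a necessary and sufficient condition, and fix the
optimal rate in $N$ for interacting and disordered lattices.
Section~\ref{s.con} contains our conclusions, and the Appendix contains two
technical estimates.

Throughout, $\hbar=k_B=1$ and the initial state of A$+\Xi$ is a product.
Errors are measured by the trace distance
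$d(\rho,\rho')=\frac12\|\rho-\rho'\|_1$. We write $\|X\|$ for the operator
norm and $\|X\|_\rho=(\Tr\rho X^\dag X)^{1/2}$.

\section{Bosonic environment}
\label{s.bos}
Let $H_0=\nu a^\dag a+\sum_k\omega_kb_k^\dag b_k$. The exchange ($j=1$) and
hopping ($j=2$) models of Ref.~\cite{Rossi} are
\begin{align}
H_1&=H_0+\sum_{k=1}^N(\lambda_k a^\dag b_k+{\rm h.c.}),\\
H_2&=H_0+\sum_{k=1}^N(\lambda_k^* a^\dag b_k^\dag+{\rm h.c.}).
\end{align}
We set $\Lambda^2=\sum_k|\lambda_k|^2$ and assume nothing about the
frequencies or about the environmental state $\rho_{\rm B}$. In the frame
rotating at $\nu$, a classical field enters through
\begin{equation}
V_\zeta(t)=\zeta(t)a^\dag+\zeta^*(t)a .
\label{e.lin}
\end{equation}

The Heisenberg equations are linear, so in this frame
\begin{equation}
a(t)=u(t)a+c(t),\qquad c(t)=\sum_kw_k(t){\cal B}_k,
\end{equation}
with ${\cal B}_k=b_k$ for $j=1$ and ${\cal B}_k=b_k^\dag$ for $j=2$.
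Preservation of $[a,a^\dag]$ gives
$\kappa\equiv\sum_k|w_k|^2=\big|1-|u|^2\big|$. Eliminating the modes gives
\begin{equation}
\dot u(t)=(-1)^j\!\int_0^t\!ds\sum_k|\lambda_k|^2
e^{i[\nu+(-1)^j\omega_k](t-s)}u(s),
\end{equation}
with $u(0)=1$. Iterating this equation shows that
$|u(t)-1|\le\cosh\Lambda t-1$.

In terms of the characteristic function
$\varphi(\xi)=\exval{e^{\xi a^\dag-\xi^*a}}$, the exact map ${\cal E}_t$ is
\begin{equation}
\varphi(\xi)\mapsto\varphi(u^*\xi)F(\xi),\qquad
F(\xi)=\exval{e^{\xi c^\dag-\xi^*c}}_{\rho_{\rm B}}.
\end{equation}
Let ${\cal E}^0_t$ be the same map with the environment in the vacuum, for
which $F=e^{-\kappa|\xi|^2/2}$.

To define the field, draw amplitudes $\beta_k$ from the Husimi distribution
of $\rho_{\rm B}$. Let $\alpha(t)$ be the number obtained from $c(t)$ by
replacing $b_k$ with $\beta_k$, and set $\zeta=i\dot\alpha$. Then $V_\zeta$
displaces $a$ by $\alpha(t)$. The Husimi distribution reproduces antinormally
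ordered averages, so the averaged map ${\cal N}_t$ multiplies $\varphi$ by
$F(\xi)e^{-\kappa|\xi|^2/2}$.

Let ${\cal G}_s$ be the Gaussian noise channel that multiplies $\varphi$ by
$e^{-s|\xi|^2}$. For $u\ne0$, comparing characteristic functions gives the
exact identity
\begin{equation}
{\cal E}_t\circ{\cal G}_s={\cal N}_t\circ{\cal E}_t^0,\qquad s=\kappa/|u|^2 .
\end{equation}
Channels contract the trace distance, and therefore
\begin{equation}
d({\cal E}_t\rho_{\rm A},{\cal N}_t\rho_{\rm A})\le
d({\cal G}_s\rho_{\rm A},\rho_{\rm A})+d({\cal E}^0_t\rho_{\rm A},\rho_{\rm A}).
\label{e.split}
\end{equation}
The right-hand side no longer depends on $\rho_{\rm B}$.

Write ${\cal D}[L]\rho=L\rho L^\dag-\frac12\{L^\dag L,\rho\}$. Then
${\cal G}_s=\exp(s{\cal D}[a]+s{\cal D}[a^\dag])$. The map ${\cal E}^0_t$ is a
phase rotation by $\arg u$ composed with
$\exp(\big|\ln|u|^2\big|\,{\cal D}[L])$, where $L=a$ for $j=1$ and $L=a^\dag$
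for $j=2$. Any semigroup of channels obeys
$\|e^{s{\cal L}}\rho-\rho\|_1\le s\|{\cal L}\rho\|_1$ (see Ref.~\cite{BD} for
refinements). Put $n_2=\|a^\dag a+1\|_{\rho_{\rm A}}$. By the Cauchy--Schwarz
inequality, ${\cal D}[L]\rho_{\rm A}$ and $[a^\dag a,\rho_{\rm A}]$ have trace
norm at most $2n_2$. Hence Eq.~\eqref{e.split} is at most
\begin{equation}
n_2\left(2\big|1-|u|^{-2}\big|+\big|\ln|u|^2\big|+|\arg u|\right).
\end{equation}
The bracket is at most $10|u-1|$ when $|u-1|\le1/4$, and otherwise
$10n_2|u-1|>1$. We conclude that, for all $t$,
\begin{align}
d({\cal E}_t\rho_{\rm A},{\cal N}_t\rho_{\rm A})&\le10\,n_2\,|u(t)-1|\notag\\
&\le10\,n_2(\cosh\Lambda t-1).
\label{e.bos}
\end{align}

The order $\Lambda^2t^2$ cannot be improved. Any field in Eq.~\eqref{e.lin}
produces a mixture of displacements, so the transition probabilities between
the two lowest Fock states satisfy $P_{0\to1}=P_{1\to0}$. In the quantum
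model, let $\rho_{\rm B}$ have a finite second moment of the number of quanta
and set $J=\langle1|H_j|0\rangle$. Expanding $e^{-iH_jt}$ to first order gives
\begin{equation}
P_{1\to0}-P_{0\to1}=t^2\exval{[J,J^\dag]}+o(t^2),
\label{e.asym}
\end{equation}
where $[J,J^\dag]=\pm\Lambda^2$. Every field therefore errs by at least
$\Lambda^2t^2/2-o(t^2)$ on one of these two inputs.

In summary, neither a narrow spectrum nor thermal equilibrium is needed. The
result also clarifies the role of temperature. Reference~\cite{Rossi} keeps
the noise variance $\Lambda^2t^2(n_T+\frac12)$, with $n_T$ the thermal
occupation, and drops the terms of order $t^2$ in $|u|^2$. By
Eq.~\eqref{e.asym}, no choice of field makes up for those terms, and they are
small compared with the noise only if $n_T\gg1$. On the other hand,
Eq.~\eqref{e.bos} is uniform in $n_T$, so it also covers the strong-noise
regime $n_T\Lambda^2t^2\gg1$.

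\section{Magnetic environment}
\label{s.mag}
We now replace the modes by $N$ spins $1/2$ with free Hamiltonian
$\sum_if_i\sigma_i^z$, where $\sigma_i^z$ has eigenvalues $\pm\frac12$. In the
interaction picture, both spin models of Ref.~\cite{Rossi} read
\begin{equation}
V(t)=\sum_iV_i(t),\qquad V_i(t)=g_i(t)a^\dag s_i+{\rm h.c.}
\end{equation}
For exchange, $s_i=\sigma_i^-$ and $g_i(t)=g_ie^{i(\nu-f_i)t}$. For hopping,
$s_i=\sigma_i^+$ and $g_i(t)=g_i^*e^{i(\nu+f_i)t}$. The spins start in a
product of states diagonal in $\sigma_i^z$, with polarizations
$m_i=-2\exval{\sigma_i^z}$. At temperature $T$, $m_i=\tanh(f_i/2T)$. We set
$g^2=\sum_i|g_i|^2$ and $n_4=\|(a^\dag a+1)^2\|_{\rho_{\rm A}}$. In this
section $C$ denotes numerical constants.

Our field is
\begin{equation}
\zeta(t)=\frac1{\sqrt2}\sum_ig_i(t)e^{i\phi_i},
\label{e.spinfield}
\end{equation}
with independent uniform phases $\phi_i$. Following Lindeberg's method
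\cite{Lindeberg}, we replace the operators $s_i$ by $e^{i\phi_i}/\sqrt2$ one
at a time.

Consider the step at which site $i$ is replaced, and multiply $V_i$ by
$\theta\in[-1,1]$. Let $\Psi_\theta$ be the purified total state at time $t$.
We show in the Appendix that, whichever sites are spins and whichever are
phases,
\begin{equation}
\|\partial_\theta^k\Psi_\theta\|\le C\,n_4^{k/4}(|g_i|t)^ke^{Cgt},
\qquad k\le4 .
\label{e.mom}
\end{equation}
Let $G(\theta)=\langle\Psi_\theta|O|\Psi_\theta\rangle$, where $O$ is an
observable of A with $\|O\|\le1$. The state of site $i$ is invariant under the
transformation $s_i\to-s_i$, so $G$ is even. Taylor's formula and
Eq.~\eqref{e.mom} give
\begin{equation}
\big|G(1)-G(0)-\tfrac12G''(0)\big|\le Cn_4(|g_i|t)^4e^{Cgt}.
\end{equation}

At $\theta=0$ site $i$ is decoupled. Thus $G(0)$ does not depend on whether it
is a spin or a phase. In both cases $\exval{s_i^2}=0$, and $G''(0)$ is the same
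linear combination of $\exval{s_is_i^\dag}$ and $\exval{s_i^\dag s_i}$. Its
coefficients are at most $Cn_4(|g_i|t)^2e^{Cgt}$, by the estimate that gives
Eq.~\eqref{e.mom}. The two moments equal $(1\pm m_i)/2$ for a spin and $1/2$
for a phase. Summing over the $N$ replacements, we find that the exact state
and the state driven by the field \eqref{e.spinfield} are at distance
\begin{equation}
d\le Cn_4e^{Cgt}\sum_i\left(|m_i|\,|g_i|^2t^2+|g_i|^4t^4\right).
\label{e.mag}
\end{equation}

This bound uses no random phase approximation and allows arbitrary $f_i$. For
comparable couplings in equilibrium, and at any fixed value of $gt$, the error
is $O(\max_i|f_i|/T+1/N)$. Conversely, Eq.~\eqref{e.asym} now holds with
$\exval{[J,J^\dag]}=\pm\sum_im_i|g_i|^2$. When the $m_i$ have a common sign,
the first term of Eq.~\eqref{e.mag} is therefore unavoidable at short times.

\section{Large-$N$ environment: constructing the field from commutators}
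\label{s.gen}
We now drop all assumptions on the structure of $\Xi$. In the interaction
picture, let
\begin{equation}
V(t)=\sum_{\alpha=1}^MA_\alpha(t)\otimes B_\alpha(t),\qquad0\le t\le\tau .
\label{e.V}
\end{equation}
The Hermitian operators $B_\alpha(t)$ are continuous in time, and $\Xi$ starts
in an arbitrary state $\rho$. A \emph{system} consists of an initial state and
of piecewise continuous Hermitian operators $A_\alpha(t)$ with
$\|A_\alpha(t)\|\le1$. This covers any free Hamiltonian, control pulses and
ancillas. It also covers earlier final times, by switching $A_\alpha$ off. We
take the Hilbert spaces to be finite dimensional, but no bound will depend on
their dimensions.

A classical model replaces $B_\alpha(t)$ by real random functions
$\zeta_\alpha(t)$ and averages the resulting unitary evolution. As in
Ref.~\cite{SC}, the field must not depend on the system. We define
\begin{equation}
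\delta=\inf_{\rm fields}\ \sup_{\rm systems}\
d\big(\rho_{\rm A}(\tau),\rho^\zeta_{\rm A}(\tau)\big).
\end{equation}

Write $x=(\alpha,s)$, $y=(\beta,t)$ and $\int dx=\sum_\alpha\int_0^\tau ds$.
The total measure is $\ell=M\tau$, and $y>x$ means $t>s$. The Hermitian
operator
\begin{equation}
R_{xy}=i[B_x,B_y]
\end{equation}
has as its mean the linear response function of $\Xi$, up to sign. Let $c_k$ be
the supremum of the norms of the $k$-fold nested commutators of the $B$'s. For
example, $c_2=\sup\|[B_{x'},R_{xy}]\|$. The quantities in Eq.~\eqref{e.main}
are
\begin{align}
\chi&=\int dx\,r_x,\qquad r_x=\int_{y>x}dy\,\|R_{xy}\|_\rho,\\
\eta^2&=\max\{\ell^3c_2,\ \ell^4c_3\}.
\end{align}
In proving Eq.~\eqref{e.main} we may assume $\eta\le1/3$, since $\delta\le1$.
The proof only uses that $\eta^2$ bounds the two numbers in braces. We may
therefore assume $\eta>0$ and obtain $\eta=0$ as a limit.

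The field will be the record of a weak measurement on a copy of $\Xi$ that is
not coupled to A. Gaussian monitoring and the equation obtained by feeding
its record forward are standard \cite{CM,WM,KTM}. Sampling a field by
projective measurements, once a classical model is known to be valid, was
proposed in Ref.~\cite{Sz}. Our task is to choose the measurement strength and
to compare the result with the unitary dynamics.

Divide $[0,\tau]$ into steps of length $h$. At the start $s$ of each step,
measure the $M$ operators $B_x$ in turn, with Kraus operators
\begin{equation}
\frac{1}{(2\pi v_xh)^{1/4}}\exp\left[-\frac{(z-hB_x)^2}{4v_xh}\right],
\quad v_x=\frac{r_x}2+\frac\eta\ell .
\label{e.kraus}
\end{equation}
If the outcomes are $z_\alpha$, set $\zeta_\alpha=z_\alpha/h$ during that step.
The law of this field depends on $\Xi$ alone. Let $\varrho_s$ be the joint
state of the driven system and the monitored copy, averaged over the record.
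Its marginal on A is $\rho_{\rm A}^\zeta(s)$.

In the eigenbasis of $B=B_x$, Gaussian integration shows that one measurement
with unread outcome acts as
\begin{equation}
\exp\Big(-\frac{h}{8v_x}[B,[B,\,\cdot\,]]\Big).
\label{e.deph}
\end{equation}
Weighting the outcome by $z$ gives instead $\frac h2\{B,\cdot\}+O(h^2)$, and
weighting it by $z^2$ gives $v_xh+O(h^2)$. Mixed second moments are $O(h^2)$,
and absolute third moments are $O(h^{3/2})$. Expand the propagator of A to
second order in the outcomes. One step of the classical model then changes a
joint observable $X$ by
\begin{equation}
h\sum_\alpha\Big(\frac i2[\bar A_x,\{B_x,X\}]
-\frac{[B_x,[B_x,X]]}{8v_x}+v_x{\cal Q}_xX\Big)
\label{e.step}
\end{equation}
up to $o(h)$. Here $\bar A_x$ is the average of $A_\alpha$ over the step. The
term ${\cal Q}_xX$ is a time-ordered average of $-\frac12[A,[A,X]]$, so
$\|{\cal Q}_xX\|\le2\|X\|$.

One step of the exact dynamics changes $X$ by
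$ih\sum_\alpha[\bar A_xB_x,X]+o(h)$, and
\begin{equation}
[AB,X]=\tfrac12[A,\{B,X\}]+\tfrac12\{A,[B,X]\}.
\end{equation}
The first term here cancels the first term of Eq.~\eqref{e.step}. All
remainders are uniform over systems, because $\|A_\alpha\|\le1$.

Let $U(t,s)$ be the propagator of Eq.~\eqref{e.V}. For an observable $O$ of A
with $\|O\|\le1$, put $O_s=U(\tau,s)^\dag OU(\tau,s)$. The quantity
$\Tr\varrho_sO_s$ is the exact expectation value at $s=0$ and the classical one
at $s=\tau$. Summing its increments, and recalling the factor $\frac12$ in the
trace distance, we obtain
\begin{align}
d\le\sup_O\sum_xh\Big(&\frac{|\exval{\{\bar A_x,[B_x,O_s]\}}|}{4}\notag\\
&+\frac{|\exval{[B_x,[B_x,O_s]]}|}{16v_x}+v_x\Big)+o(1).
\label{e.tele}
\end{align}
The sum runs over steps and over $\alpha$, and the averages are taken in
$\varrho_s$.

Since $B_x$ commutes with all operators of A, Duhamel's formula gives
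\begin{equation}
[B_x,U(t_2,t_1)]=-\!\int_{t_1<t<t_2}\!\!\!\!\!dy\,U(t_2,t)A_yR_{xy}U(t,t_1).
\label{e.duh}
\end{equation}
In the same way, $\|[R_{xy},U(t_2,t_1)]\|\le M|t_2-t_1|c_2$. Call a
\emph{word} any product of propagators, their adjoints, and operators of A of
norm at most one, in which the durations of the propagators add up to at most
$2\tau$. Moving $R_{xy}$ to the right of a word $S$ gives
\begin{equation}
\|R_{xy}S\|_{\varrho_s}\le\|R_{xy}\|_{\varrho_s}+2\ell c_2 .
\label{e.word}
\end{equation}
Let $\bar r_x$ be the integral of the right-hand side over $y>x$.

By Eq.~\eqref{e.duh}, $[B_x,O_s]$ is the sum of two integrals over $y>x$, one
for each propagator in $O_s$. Each integrand has the form $\pm PR_{xy}S$ with
words $P$ and $S$. Hence
\begin{equation}
|\exval{\{\bar A_x,[B_x,O_s]\}}|\le4\bar r_x .
\end{equation}

A second commutator with $B_x$ acts either on $R_{xy}$ or on a propagator. The
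terms of the first kind have total norm at most $2\ell c_2$. Those of the
second kind form four double integrals over $y,y'>x$ of terms
$\pm PR_{xy}QR_{xy'}S$, with the two insertions in either order. By the
Cauchy--Schwarz inequality, the mean of such a term is at most
$\|R_{xy}P^\dag\|_{\varrho_s}\|R_{xy'}S\|_{\varrho_s}$ in modulus. So
Eq.~\eqref{e.word} yields
\begin{equation}
|\exval{[B_x,[B_x,O_s]]}|\le4\bar r_x^2+2\ell c_2 .
\end{equation}
The bracket in Eq.~\eqref{e.tele} is therefore at most
\begin{equation}
\bar r_x+\frac{\bar r_x^2}{4v_x}+\frac{\ell c_2}{8v_x}+v_x .
\label{e.bracket}
\end{equation}

It remains to compare $\bar r_x$, which involves the monitored state, with
$r_x$, which involves the initial one. The marginal $\rho'$ of $\varrho_s$ on
$\Xi$ evolves only through the maps \eqref{e.deph}. Each of them is the flow of
$\dot\rho'=-[B,[B,\rho']]/8v$ for a time $h$, and these times add up to at most
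$\ell$. Fix $R=R_{xy}$ and follow $w=\Tr\rho'R^2$ along this path. The identity
\begin{equation}
[B,[B,R^2]]=\{R,[B,[B,R]]\}+2[B,R]^2
\end{equation}
gives $|\dot w|\le(c_3\sqrt w+c_2^2)/4v$. Since $v\ge\eta/\ell$, the largest
value of $w$ satisfies
\begin{equation}
w_{\max}\le\|R\|_\rho^2+\Gamma\big(c_3\sqrt{w_{\max}}+c_2^2\big),
\qquad\Gamma=\frac{\ell^2}{4\eta}.
\end{equation}
Thus $\sqrt{w_{\max}}\le\|R\|_\rho+\Gamma c_3+\sqrt\Gamma\,c_2$. Using
$c_2\le\eta^2/\ell^3$, $c_3\le\eta^2/\ell^4$ and $\eta\le1/3$, we find
\begin{equation}
\bar r_x\le r_x+\frac\eta\ell\Big(\frac14+\frac{\sqrt\eta}2+2\eta\Big)
\le r_x+\frac{5\eta}{4\ell}\le2v_x .
\end{equation}
The expression \eqref{e.bracket} is then at most
\begin{equation}
\frac32\bar r_x+\frac\eta{8\ell}+v_x\le2r_x+\frac{3\eta}{\ell}.
\end{equation}
Letting $h\to0$ in Eq.~\eqref{e.tele} gives $\delta\le2\chi+3\eta$, which is
Eq.~\eqref{e.main}.

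We turn to the converse, for which a single qubit suffices. Take real piecewise
continuous functions $p_x,q_x$ bounded by one, and let $|\theta|\le1$ and
$0<\epsilon\le1$. Prepare the qubit in an equal superposition, and choose
\begin{equation}
A_x={\rm diag}(p_x^+,p_x^-),\qquad
p^\pm_x=\tfrac12(\theta p_x\pm\epsilon q_x).
\end{equation}
Let $U_\pm$ be the propagators of $\Xi$ generated by
$\sum_\alpha p_x^\pm B_x$, and put $W_\theta=U_-(\tau,0)^\dag U_+(\tau,0)$. The
final coherence of the qubit is $\frac12\exval{W_\theta}$, where averages now
refer to $\rho$ and $\exval{W_\theta}$ is the influence functional \cite{FV}.
In a classical model the coherence is half the average of
$\exp(-i\epsilon\int q_x\zeta_xdx)$, which does not depend on $\theta$. Hence
\begin{equation}
|\exval{W_\theta}-\exval{W_{\theta'}}|\le4\delta .
\label{e.flat}
\end{equation}

To evaluate the dependence on $\theta$, write
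\begin{align}
\partial_\theta W_\theta=\frac i2\int&dx\,p_x\,U_-(s,0)^\dag\notag\\
&\times[B_x,U_-(\tau,s)^\dag U_+(\tau,s)]\,U_+(s,0).
\end{align}
Apply Eq.~\eqref{e.duh} and move each $R_{xy}$ to the far right. This costs at
most $\ell c_2$ on the $+$ branch and $2\ell c_2$ on the $-$ branch. We obtain
$\partial_\theta W_\theta=-iW_\theta Y+E$, with
$\|E\|\le\frac34\ell^3c_2\le\eta^2$ and
\begin{equation}
Y=\frac\epsilon2K,\qquad K=\int dx\int_{y>x}dy\,p_xq_yR_{xy}.
\end{equation}
It follows that $\|W_\theta-W_0e^{-i\theta Y}\|\le\eta^2$. Using
Eq.~\eqref{e.flat} at $\theta=0,\pm1$ gives
\begin{align}
|\exval{W_0\sin Y}|&\le2\delta+\eta^2,\label{e.sin}\\
|\exval{W_0(1-\cos Y)}|&\le4\delta+\eta^2 .\label{e.cos}
\end{align}

Subtracting $\exval{B_x}$ from $B_x$ multiplies $W_0$ by a phase and leaves $K$
unchanged, so we may take $\exval{B_x}=0$. Let
\begin{equation}
\Delta=\int dx\,\|B_x-\exval{B_x}\|_\rho
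\end{equation}
be the integrated fluctuation. At $\theta=0$, the formula
$U_\pm(\tau,0)-1=-i\int dx\,p_x^\pm U_\pm(\tau,s)B_x$ gives
\begin{equation}
\|W_0^\dag-1\|_\rho=\|U_--U_+\|_\rho\le\epsilon\Delta .
\end{equation}
Therefore $|\exval{W_0X}-\exval X|\le\epsilon\Delta\|X\|$ for every $X$. Insert
this in Eqs.~\eqref{e.sin} and \eqref{e.cos}, and use
\begin{equation*}
|\sin z-z|\le\frac{z^2}2,\qquad
\frac{z^2}2-\frac{z^4}{24}\le1-\cos z\le\frac{z^2}2 .
\end{equation*}
With $k=\|K\|\le\ell^2c_1$, we arrive at the lower bounds
\begin{align}
4\delta+2\eta^2&\ge\epsilon|\exval K|-\epsilon^2k(\Delta+k),\label{e.low1}\\
32\delta+8\eta^2&\ge\epsilon^2\exval{K^2}-\epsilon^3k^2(\Delta+k^2).
\label{e.low2}
\end{align}

Consider now a sequence of environments of growing size $N$, with $M$ and
$\tau$ fixed, such that
\begin{enumerate}
\renewcommand{\labelenumi}{(\emph{\roman{enumi}})}
\item the higher commutators vanish, $\eta\to0$;
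\item the operators $R_{xy}$ are bounded and equicontinuous in norm, uniformly
in $N$;
\item the fluctuation $\Delta$ stays bounded.
\end{enumerate}
If $\delta\to0$, then Eq.~\eqref{e.low2} gives
$\limsup\exval{K^2}=O(\epsilon)$ for every $\epsilon$. Thus $\|K\|_\rho\to0$
for all $p$ and $q$. Take $p$ and $q$ to be the indicator functions of short
disjoint intervals around $x$ and $y$. By (\emph{ii}), $\|R_{xy}\|_\rho\to0$
for all $y>x$, and $\chi\to0$ by dominated convergence. Together with
Eq.~\eqref{e.main}, this proves that under (\emph{i})--(\emph{iii})
\begin{equation}
\delta\to0\quad\text{if and only if}\quad\chi\to0 .
\label{e.iff}
\end{equation}

These results apply to interacting matter. Let $\Xi$ consist of $N$ spins on
sites of $\mathbb Z^D$, with uniformly bounded interactions of finite range.
The interactions may vary arbitrarily from site to site. Let
\begin{equation}
B_\alpha=N^{-\gamma}\sum_iB_{\alpha i},\qquad\tfrac12\le\gamma\le1,
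\end{equation}
where $B_{\alpha i}$ acts on site $i$ and has norm at most one. In the Appendix
we show that condition (\emph{ii}) holds and that
\begin{equation}
c_n\le C(1+\tau)^{nD}N^{1-(n+1)\gamma},\qquad n\le3 .
\label{e.lr}
\end{equation}
From now on, $C$ depends only on $M$, $D$, and the range and strength of the
interactions. Condition (\emph{i}) follows from Eq.~\eqref{e.lr}.

Suppose first that $\gamma>1/2$, and put $\mu=(1+\tau)^{D+2}N^{1-2\gamma}$.
Since $\gamma\le1$, Eq.~\eqref{e.lr} gives $\chi\le C\mu$,
$\ell^3c_2\le C\mu^2$ and $\ell^4c_3\le C\mu^3$. Hence, for every state of the
environment, however entangled or far from equilibrium,
\begin{equation}
\delta\le C(1+\tau)^{D+2}N^{1-2\gamma}.
\label{e.rate}
\end{equation}
For the mean-field scaling $\gamma=1$, the error is $O(1/N)$ and remains small
for all $\tau\ll N^{1/(D+2)}$.

The power of $N$ is optimal. Assume that $\Delta$ is bounded, which is
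automatic for $\gamma=1$. Assume also that the response per site,
$N^{2\gamma-1}|\exval K|$, stays away from zero for some $p$ and $q$. Then
$k=O(N^{1-2\gamma})$ and $\eta^2=O(N^{2-4\gamma})$. With a small fixed
$\epsilon$, Eq.~\eqref{e.low1} bounds $\delta$ below by a positive multiple of
$N^{1-2\gamma}$ for large $N$. An example is given by identical free spins of
frequency $f$ in their ground state, coupled through $\sigma^x$. There
$\exval{R_{xy}}\propto N^{1-2\gamma}\sin f(t-s)$.

At the fluctuation scaling $\gamma=1/2$, the answer depends on the state. Fix
$\tau$ and suppose that the correlations of $\rho$ decay exponentially with
distance. Then $\Delta$ is bounded and $R_{xy}$ has variance $O(1/N)$ (see the
Appendix), while $\eta=O(N^{-1/4})$. Therefore
\begin{equation}
\delta\le2\int dx\int_{y>x}dy\,|\exval{R_{xy}}|+O(N^{-1/4}).
\end{equation}
By Eq.~\eqref{e.iff}, such an environment becomes classical exactly when its
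linear response function vanishes in the limit. At infinite temperature
$\exval{R_{xy}}=0$, because a commutator is traceless. Every such spin lattice
is then classical up to an error $O(N^{-1/4})$, although its noise is of order
one.

We can now assess the conjecture of Ref.~\cite{Rossi}. For intensive coupling
operators, Eq.~\eqref{e.rate} proves its conclusion on lattices with no
symmetry and no restriction to short times. Locality is not essential either.
If $\|B_x\|\le1$, then $c_2\le2c_1$ and $c_3\le4c_1$, so Eq.~\eqref{e.main}
gives $\delta=O(\sqrt{c_1})$ for any environment whatever. For fluctuation
operators, symmetry is not sufficient. The free spins above are invariant under
all permutations, and their collective operators have a well-defined bosonic
limit \cite{FM2}. Yet at $\gamma=1/2$ their $\chi$ does not vanish, and so
neither does $\delta$.

\section{Conclusions}
\label{s.con}
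We have bounded, from above and from below, the error made in replacing a
quantum environment by a classical random field. For the bosonic and magnetic
models of Ref.~\cite{Rossi}, the bounds \eqref{e.bos} and \eqref{e.mag} hold
for any spectrum and identify the term that no field can reproduce.

For general environments, the record of a suitably weak measurement gives one
field for all systems, with error at most $2\chi+3\eta$. A macroscopic
environment with bounded fluctuations is classical if and only if its response
operator vanishes in mean square. This happens in every state for mean-field
couplings, at the optimal rate $1/N$, and only in states without linear
response for couplings $1/\sqrt N$.

The general bound assumes bounded couplings, so it does not contain the
oscillator results of Secs.~\ref{s.bos} and \ref{s.mag} or the unbounded cases
of Ref.~\cite{FM1}. We do not claim that the rate $N^{-1/4}$ or the power of
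$\tau$ in Eq.~\eqref{e.rate} is optimal. Sampling the field requires the
dynamics of the monitored environment, and it remains open for which
interacting models this can be done efficiently.

\appendix*
\section{}
We first prove Eq.~\eqref{e.mom}. Represent a classical site by
$L^2(S^1)$, with the constant function as its state and with $s_i$ acting as
multiplication by $e^{i\phi_i}/\sqrt2$. Purify each spin and the oscillator,
and call the initial product vector $\Psi^{\rm in}$.

Call an operator \emph{linear} if it is $a$, $a^\dag$, $\sum_ie_is_i$ or
$\sum_ie_is_i^\dag$, with $\sum_i|e_i|^2\le1$. Call it an \emph{average} if it
is a sum $\sum_iZ_i$ of single-site operators with $\sum_i\|Z_i\|\le1$. The
commutator of a linear operator with another one, or with an average, is twice
an average. Define
\begin{equation}
|\Psi|_k=\sup\|X_1\cdots X_l\Psi\|,
\end{equation}
where $l\le k\le4$ and the $X$'s are linear. Consider a product of at most $k$
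linear operators and one average. Commuting the average to the left, where it
has norm at most one, shows that this product maps $\Psi$ to a vector of norm
at most $C|\Psi|_k$.

For every $|\theta|\le1$, the interaction has the form
$V=g(a^\dag X+aX^\dag)$ with $X$ linear. Its commutator with a linear operator
is $g$ times a sum of at most two terms. Each term is, up to a numerical
factor, a linear operator times an average. Consequently
\begin{equation}
\|[V,X_1\cdots X_l]\Psi\|\le Cg|\Psi|_k .
\end{equation}
Duhamel's formula and Gr\"onwall's inequality then give
\begin{equation}
|U(t,s)\Psi|_k\le e^{Cg(t-s)}|\Psi|_k .
\end{equation}
These steps are justified for vectors with finitely many quanta of A, on which
the Dyson series converges at finite $N$. They extend to other vectors by
density.

The operators $s_i$ and $s_i^\dag$ are themselves averages, so
$|V_i\Psi|_{k-1}\le C|g_i||\Psi|_k$. The derivative
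$\partial_\theta^k\Psi_\theta$ is $k!$ times a time-ordered integral with $k$
insertions of $-iV_i$ between propagators. Hence
\begin{equation}
\|\partial_\theta^k\Psi_\theta\|\le C(|g_i|t)^ke^{Cgt}|\Psi^{\rm in}|_k .
\end{equation}
Finally, $\|X_1\cdots X_l\Psi^{\rm in}\|^2$ factorizes between the oscillator
and the sites. The oscillator factor is at most
$C\exval{(a^\dag a+1)^k}\le Cn_4^{k/2}$. In the other factor the sites are
independent and $\exval{s_i}=0$, so every site index that occurs must occur at
least twice. Each group of equal indices contributes at most one, by the
Cauchy--Schwarz inequality. Thus $|\Psi^{\rm in}|_k\le Cn_4^{k/4}$, which
proves Eq.~\eqref{e.mom}.

We now prove the lattice estimates. We use the following standard form of the
Lieb--Robinson bound \cite{LR,BHV,NSY}. For uniformly bounded interactions of
finite range, there are constants $C,v_0,\xi_0$, independent of $N$, with this
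property. A single-site operator of norm one, evolved for a time $t$, lies
within $Ce^{-(r-v_0t)/\xi_0}$ in norm of an operator supported within distance
$r$ of that site.

Take differences of successive approximations, starting from
$r_0=\lceil v_0\tau\rceil$. This writes $B_{\alpha i}(t)$ as a sum over
$r\ge r_0$ of operators supported in the ball of radius $r$ around $i$. Their
norms are at most $w_r=Ce^{-(r-r_0)/\xi_0}$, and
\begin{equation}
\sum_rw_r(1+r)^m\le C(1+\tau)^m,\qquad0\le m\le3D .
\end{equation}
A nested commutator of $n+1$ such pieces vanishes unless their balls form a
connected cluster. For given radii $r_1,\dots,r_{n+1}$, at most
$N(1+4\sum_jr_j)^{nD}$ choices of centers do so. Each contributes at most
$2^n\prod_jw_{r_j}$. Summing over the radii and multiplying by
$N^{-(n+1)\gamma}$ gives Eq.~\eqref{e.lr}.

The time derivative of $B_\alpha(t)$ is again $N^{-\gamma}$ times an evolved sum
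of $N$ bounded local terms. The same argument bounds the time derivatives of
$R_{xy}$ by $O(N^{1-2\gamma})$, which gives condition (\emph{ii}).

By exponential decay of correlations we mean the following. For operators $X$
and $X'$ whose supports contain $n$ and $n'$ sites and lie a distance $L$
apart,
\begin{equation*}
|\exval{XX'}-\exval X\exval{X'}|\le C'nn'\|X\|\|X'\|e^{-L/\xi'},
\end{equation*}
with $C'$ and $\xi'$ independent of $N$. At $\gamma=1/2$ and fixed $\tau$, both
$\sqrt N B_x$ and $NR_{xy}$ are sums, over sites and radii, of operators
supported in balls, with norms that decay exponentially in the radius. For two
such terms, the covariance summed over the center of the second is at most the
product of their norm bounds times a polynomial in the radii. Both sums
therefore have variance $O(N)$. Hence $\Delta=O(1)$, and $R_{xy}$ has variance
$O(1/N)$.

\end{document}
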